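\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cupp}{cup}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Lusztig's Conjecture}
\theoremstyle{definition}
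\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Involutions, Witt groups and a conjecture of Lusztig]
{On involutions in Coxeter groups, Witt groups and a second conjecture of Lusztig}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2012 Lusztig made two conjectures on the Hecke algebra module spanned by the twisted involutions of a Coxeter group. The first realises this module as a left ideal; it was proved by Hu and Zhang for symmetric groups and by Lusztig in general. The second describes the asymptotic form of the module, with its canonical basis, by equivariant vector bundles on a finite set. We settle the second conjecture. It is true for all two-sided cells of Weyl groups other than the three exceptional cells, and false for those three. We deduce this from a theorem about arbitrary Coxeter groups: the asymptotic Hecke category of a cell is unitary and real, the involution module is its Witt group, and the Frobenius--Schur indicator of the object attached to an involution $w$ is $(-1)^{\ell(w)-a(w)}$. For affine Weyl groups we obtain a description of the module in terms of the split real form of the Langlands dual group.
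\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system of finite rank, with length function $\ell$. Let $\ast$ be an automorphism of $W$ with $\ast^2=1$ and $S^\ast=S$, and put $I_\ast=\{w\in W\mid w^\ast=w^{-1}\}$. Let $u=v^2$, and let $\mathcal H$ be the Hecke algebra over $\Z[v,v^{-1}]$ with quadratic relations $(T_s+1)(T_s-u^2)=0$ and Kazhdan--Lusztig basis $\{c_x\}$.

Lusztig and Vogan (\cite{LV1}, \cite{LuBar}) constructed an $\mathcal H$-module $M$ with basis $\{a_w\mid w\in I_\ast\}$. It is determined by the following rule for $sw>w$:
$$
T_sa_w=\begin{cases}ua_w+(u+1)a_{sw}&\text{if $sw=ws^\ast$,}\\ a_{sws^\ast}&\text{otherwise.}\end{cases}
$$
It has a canonical basis $\{A_w\}$, whose coefficients are the twisted Kazhdan--Lusztig polynomials $P^\sigma_{y,w}$. We write
$$
c_xc_y=\sum_z h_{x,y,z}c_z,\qquad c_xA_w=\sum_{w'}f_{x,w,w'}A_{w'} .
$$

We assume throughout that Lusztig's $a$-function on $W$ is bounded. This is classical for finite and affine Weyl groups, and Chen and Hu \cite{CH} have proved it for all Coxeter groups of finite rank. Properties P1--P15 of \cite[Chapter 14]{LuBook} then hold, by \cite{EW1} and \cite[Chapter 15]{LuBook}. Fix a two-sided cell $\bc$ with $\bc^\ast=\bc$ (the other cells do not meet $I_\ast$), and let $a$ be the value of the $a$-function on it.

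\begin{dfn}(\cite{LuAs})
The ring $J_\bc$ has $\Z$-basis $\{t_x\mid x\in\bc\}$, and the coefficient of $t_z$ in $t_xt_y$ is the coefficient of $u^a$ in $h_{x,y,z}$. The $J_\bc$-module $\cM_\bc$ has $\Z$-basis $\{\tau_w\mid w\in\bc\cap I_\ast\}$, and
$$t_x\tau_w=\sum_{w'}\beta_{x,w,w'}\tau_{w'},$$
where $\beta_{x,w,w'}$ is the coefficient of $u^a$ in $f_{x,w,w'}$.
\end{dfn}

The module axioms are checked in \cite[\S1]{LuAs} for finite and affine Weyl groups, and by \cite{LV2} that proof applies in general. Unlike the structure constants of $J_\bc$, the integers $\beta_{x,w,w'}$ can have either sign.

The paper \cite{LuAs} makes two conjectures about these modules. One identifies $M$ with a left ideal. It was proved by Hu and Zhang \cite{HZ} for the symmetric groups and then by Lusztig \cite{LuId} for all $(W,\ast)$. The other predicts all the integers $\beta_{x,w,w'}$, and we now recall it.

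Let $W$ be an irreducible Weyl group and $\ast=1$. In \cite{LuLead} a finite group $\Gamma$ is attached to $\bc$, and a subgroup $\Gamma_\lambda$ to each left cell $\lambda\subset\bc$. Put $X=\bigsqcup_\lambda\Gamma/\Gamma_\lambda$. For $k=\R$ or $\C$, let $\Vect^k_\Gamma(X\times X)$ be the category of $\Gamma$-equivariant $k$-vector bundles on $X\times X$, with the convolution $(V\star U)_{x,y}=\bigoplus_zV_{x,z}\otimes U_{z,y}$. Define $V^\sigma$ by $V^\sigma_{x,y}=V_{y,x}$. By \cite{BFO} there is a ring isomorphism $\phi$ from $J_\bc$ to the Grothendieck ring of $\Vect^\C_\Gamma(X\times X)$ which takes the $t_x$ to the simple bundles.

Let $\bar K$ be the Grothendieck group of pairs $(U,\kappa)$, where $U$ is a complex bundle and $\kappa:U\to U^\sigma$ satisfies $\kappa^\sigma\kappa=1$, modulo the pairs $(V\oplus V^\sigma,\text{swap})$. It is a module over the Grothendieck ring through
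$$V\circ(U,\kappa)=(V\star U\star V^\sigma,\,1\star\kappa\star1).$$

\begin{conj}[{\cite[2.5(e)]{LuAs}}]\label{LC}
There is an isomorphism $\cM_\bc\cong\bar K$, compatible with $\phi$, which takes each $\tau_w$ to a class $(U,\kappa)$ with $U=\phi(t_w)$.
\end{conj}

Our approach is to work over the real numbers and to read $\beta_{x,w,w'}$ as a signature. Let $\cC$ be the asymptotic Hecke category of $\bc$, built from \emph{real} Soergel bimodules. It is a semisimple monoidal category with Grothendieck ring $J_\bc$ and simple objects $B_x$, $x\in\bc$. Its \emph{Witt module} $\cW(\cC,\ast)$ (Definition \ref{witt}) has a basis consisting of the simple objects isomorphic to their $\ast$-twisted duals, each equipped with a nondegenerate form. An object $x$ acts by passing from $w$ to $x\otimes w\otimes\bar x^\ast$, where $\bar x$ is the dual of $x$, and taking signatures. This module depends only on the real monoidal category and the involution $\ast$.

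\begin{thm}\label{main1}
Let $(W,S)$, $\ast$ and $\bc$ be arbitrary.
\begin{enumerate}
\item The category $\cC$ is rigid and unitary. That is, the real vector spaces $\Hom(B_z,B_x\odot B_y)$, where $\odot$ is the tensor product of $\cC$, carry positive definite inner products for which all associativity constraints are isometries.
\item If $w\in\bc$ and $w^2=1$, then the Frobenius--Schur indicator of $B_w$ is $(-1)^{\ell(w)-a}$.
\item There is an isomorphism $\cM_\bc\cong\cW(\cC,\ast)$ which commutes with all $t_x$ and takes each $\tau_w$ to the class of a form on $B_w$.
\end{enumerate}
\end{thm}

The theorem includes the cells for which $\cC$ has no known description, such as the largest cell of type $H_4$ and the cells of hyperbolic groups. When a description over $\C$ is known, it remains to find the real form, and we do this for finite and affine Weyl groups. A cell of an irreducible Weyl group is \emph{exceptional} if it carries the representations of dimension $512$ of $E_7$ or two of the representations of dimension $4096$ of $E_8$. There are three such cells.

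\begin{thm}\label{main2}
Let $W$ be an irreducible Weyl group and $\ast=1$.
\begin{enumerate}
\item If $\bc$ is not exceptional, then $\cC\simeq\Vect^\R_\Gamma(X\times X)$ and Conjecture \ref{LC} is true.
\item If $\bc$ is exceptional, then Conjecture \ref{LC} is false. The module $\C\otimes\cM_\bc$ is the sum of the two simple $\C\otimes J_\bc$-modules, one spanned by the $\tau_w$ with $\ell(w)-a$ even and the other by the $\tau_w$ with $\ell(w)-a$ odd.
\end{enumerate}
\end{thm}

In particular, Lusztig's explanation \cite[2.5(f)]{LuAs} of Kottwitz's decomposition of the involution module in the classical types \cite{Ko} becomes a proof.

Now let $W$ be the Iwahori--Weyl group of a simply connected almost simple complex group, and let $\hat G$ be the split real form of the dual group. Choose a real element $e$ in the nilpotent orbit which Lusztig's bijection attaches to $\bc$. Let $F$ be the reductive quotient of the centraliser $Z_{\hat G}(e)$; it is a real algebraic group.

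\begin{thm}\label{main3}
Let $\ast=1$. There is a finite dimensional semisimple real algebra $\sA$ with an action of $F$ such that $\cC$ is equivalent to the category of finite dimensional $F$-equivariant $\sA$-bimodules, and $\cM_\bc$ is the Witt module of that category.

Let $\lambda$ be the canonical left cell in $\bc$. The equivalence gives a bijection $x\mapsto V_x$ from $\lambda\cap\lambda^{-1}$ to the irreducible real representations of $F$, with the following properties.
\begin{enumerate}
\item If $w^2=1$, then $V_w$ is orthogonal or symplectic according as $\ell(w)-a$ is even or odd.
\item Give these $V_w$ invariant forms of suitable signs, and give $\End V_x$ the trace form. Then $\beta_{x,w,w'}$ is the signature of $\Hom_F(V_{w'},V_w\otimes\End V_x)$.
\end{enumerate}
\end{thm}

The algebra $\sA$ is a real form of the centrally extended set of Bezrukavnikov and Ostrik \cite{BO}. We do not determine it explicitly.

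We comment on earlier work. The category $\cC$ is due to Lusztig (\cite{LuTens}, \cite[Chapter 18]{LuBook}). Elias and Williamson \cite{EW3} proved that it is rigid, and Lemma \ref{rigid} follows their use of a Lefschetz operator. Categorical dimensions in $\cC$ are studied in \cite{RT} and \cite{ERT}. The complexification of $\cC$ was identified in \cite{BFO} and \cite{Os} for Weyl groups, and in \cite{B1}, \cite{BO} and \cite{B2} for affine Weyl groups. Signatures of Hermitian forms were part of the motivation for \cite{LV1}, and the link between the exceptional cells and the parity of $\ell(w)-a$ is due to Lusztig \cite{LuEx}. The failure of Conjecture \ref{LC} for these cells can also be seen from the multiplicities in \cite{Ko} and \cite{Cas}. The new ingredients here are the unitary structure, the compatibility of duality with tensor products (Proposition \ref{mult}), the Witt module, and the real forms.

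Section 2 collects the facts on Soergel bimodules that we use and defines $\cC$ and the Witt module. Section 3 studies duality in $\cC$ and proves Theorem \ref{main1}. Section 4 finds the real form of $\cC$ for finite and affine Weyl groups and proves Theorem \ref{main3}. Section 5 settles Conjecture \ref{LC}.

\section{Soergel bimodules and Witt modules}

We write $\bar x=x^{-1}$ and, for $x\in\bc$, $p(x)=\ell(x)-a$. Let $\cD$ be the set of distinguished involutions in $\bc$. The following facts are in \cite[Chapters 14 and 18]{LuBook}.
\begin{itemize}
\item We have $\bc=\bc^{-1}$. For $x\in\bc$ there is a unique $d(x)\in\cD$ with $t_{d(x)}t_x=t_x$, and $t_dt_x=0$ for the other $d\in\cD$.
\item For $d\in\cD$, the element $t_d$ occurs in $t_xt_y$ if and only if $y=\bar x$ and $d=d(x)$. It then has coefficient $1$.
\item Every pair of elements of $\cD$ has the form $(d(x),d(\bar x))$.
\end{itemize}

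Let $\mathfrak h$ be the real reflection faithful representation of $W$ used in \cite{EW1}, with $\ast$ acting so that $\alpha_s^\ast=\alpha_{s^\ast}$. Let $R$ be the ring of polynomial functions on $\mathfrak h$, with linear forms in degree $2$. Fix a linear form $\rho=\rho^\ast$ which is positive on all simple coroots. Let $B_x$ be the indecomposable self-dual Soergel bimodule attached to $x$. Tensor products over $R$ are written by juxtaposition. All maps are homogeneous, and a map $B\to B'$ of degree $k$ is a map $B\to B'(k)$ of degree zero. We need four results.

\smallskip
\noindent\textbf{(S1)} (\cite{EW1}, with P1 and P5.) There is no nonzero map $B_x\to B_y$ of negative degree. The maps of degree zero are the scalars if $x=y$, and vanish otherwise. The multiplicity of $B_z(k)$ in $B_xB_y$ is the coefficient of $u^k$ in $h_{x,y,z}$. For $z\in\bc$, the space of maps $B_z\to R$, or $R\to B_z$, of degree $k\le a$ is one dimensional if $k=a$ and $z\in\cD$, and is zero otherwise.

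\smallskip
\noindent\textbf{(S2)} (\cite{EW1}, \cite{EW2}.) Realise $B_x$ as an orthogonal summand of the Bott--Samelson bimodule of a reduced word. It inherits the intersection form and the vector $1\otimes\cdots\otimes1$ of lowest degree. Products of the $B_x$ carry the product forms, and $f^\top$ denotes the adjoint of a map $f$ between such products.

Let $\sigma B$ be $B$ with its two actions interchanged, and let $B^\ast$ be $B$ with both actions twisted by $\ast$. We identify $\sigma B_x=B_{\bar x}$ and $B_x^\ast=B_{x^\ast}$ by the isomorphisms which match the lowest vectors; these are isometries. The operations $\top$, $\sigma$ and $\ast$ are commuting involutions. Only $\top$ reverses composition, and only $\sigma$ reverses the order of tensor factors.

There are maps $\cupp_x:R\to B_xB_{\bar x}$ of degree zero with $\cupp_x^\ast=\cupp_{x^\ast}$ and
\begin{equation}\label{zig}
(1\otimes\cupp_{\bar x}^\top)(\cupp_x\otimes1)=1_{B_x}.
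\end{equation}
Nesting them gives $\cupp_B:R\to B\,\sigma B$ for each product $B$. For $g:B'\to B$ we have
\begin{equation}\label{rot}
(1\otimes\sigma(g^\top))\cupp_B=(g\otimes1)\cupp_{B'} .
\end{equation}
In the diagrammatic calculus of \cite{EW2}, $\top$ and $\sigma$ are the two reflections of the plane, and \eqref{rot} says that their product is the rotation.

\smallskip
\noindent\textbf{(S3)} (Relative Hodge--Riemann relations, \cite{EW3}.) Let $L$ be the endomorphism $b\otimes b'\mapsto b\rho\otimes b'$ of $B_xB_y$. On the primitive part of the multiplicity space of $B_z(i)$, $i\ge0$, the form $(f,g)\mapsto f^\top L^ig$ is definite, of sign $(-1)^{(\ell(x)+\ell(y)-\ell(z)-i)/2}$. If $B_z(i+2)$ does not occur, the whole multiplicity space is primitive.

\smallskip
\noindent\textbf{(S4)} (\cite{LV2}.) Put $\sharp=\sigma\circ\ast$, and let $w,w'\in I_\ast$. The trace of $\sharp$ on the multiplicity space of $B_{w'}(k)$ in $B_xB_wB_{\bar x^\ast}$ is the coefficient of $v^k$ in $f_{x,w,w'}$. (Another normalisation of the isomorphisms $\sharp B_w\cong B_w$ only changes the signs of some $A_w$, which will not matter.)

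\smallskip
Let $\cQ$ be the quotient of the category of Soergel bimodules by the maps which factor through sums of shifts of the $B_z$ with $z\not\ge_{LR}\bc$. It is a monoidal category, and $\top$, $\sigma$ and $\ast$ act on it. From now on all maps are taken in $\cQ$. A map is \emph{radical} if none of its components between indecomposable summands is invertible. A composite with a radical factor is radical.

\begin{dfn}
For $z,x_1,\dots,x_n\in\bc$, let $V^z_{x_1,\dots,x_n}$ be the space of maps $B_z\to B_{x_1}\cdots B_{x_n}$ of degree $-(n-1)a$. Let $L_i$ be multiplication by $\rho$ between the factors $B_{x_i}$ and $B_{x_{i+1}}$. For $f,g\in V^z_{x_1,\dots,x_n}$ put
$$\langle f,g\rangle=f^\top L_1^a\cdots L_{n-1}^a\,g .$$
This is an endomorphism of $B_z$ of degree zero, hence a real number.
\end{dfn}

The $L_i$ commute and are self-adjoint, so the form is symmetric. The operations $\sigma$ and $\ast$ are isometries.

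\begin{lem}\label{V}
\begin{enumerate}
\item $V^z_{x_1,\dots,x_n}$ is the multiplicity space of $B_z((n-1)a)$ in $B_{x_1}\cdots B_{x_n}$. Its only radical element is $0$.
\item For $i\le j$, the substitution $f\otimes g\mapsto(1\otimes f\otimes1)g$ is an isometric isomorphism
$$\bigoplus_{y\in\bc}V^y_{x_i,\dots,x_j}\otimes V^z_{x_1,\dots,x_{i-1},y,x_{j+1},\dots,x_n}\longrightarrow V^z_{x_1,\dots,x_n}.$$
\item If $V^z_{x_1,\dots,x_n}\ne0$, then $m=\sum_ip(x_i)-p(z)$ is even, and the form is definite of sign $(-1)^{m/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\cQ$ the product $B_xB_y$ is a sum of objects $B_z(k)$ with $z\in\bc$ and $|k|\le a$. So a product of $n$ factors involves only shifts with $|k|\le(n-1)a$, and (1) follows from (S1).

For (2), decompose $B_{x_i}\cdots B_{x_j}$. Only its summands with the largest possible shift contribute to the largest shift in the whole product, so the map is bijective. Since $f$ is a bimodule map, each $L_k$ outside the block $x_i,\dots,x_j$ passes through $1\otimes f\otimes1$. The remaining $L_k$ produce the factor $f^\top L_i^a\cdots L_{j-1}^af'$. This is $\langle f,f'\rangle$ if $f$ and $f'$ belong to the same $y$, and it is zero otherwise, by (S1). Hence the map is an isometry.

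For $n=2$, part (3) is (S3) with $i=a$, together with the fact that $B_z(i)$ occurs in $B_xB_y$ only if $i\equiv\ell(x)+\ell(y)-\ell(z)$ modulo $2$. The general case follows from (2), because the integers $m$ add under substitution.
\end{proof}

\begin{dfn}
The category $\cC$ consists of the finite direct sums of the $B_x$, $x\in\bc$, with maps of degree zero. Its tensor product is
$$B_x\odot B_y=\bigoplus_zV^z_{x,y}\otimes_\R B_z .$$
The associativity constraint comes from the two decompositions of $V^z_{x_1,x_2,x_3}$ in Lemma \ref{V}(2).
\end{dfn}

The pentagon axiom holds because every bracketing of four factors is identified with $V^z_{x_1,x_2,x_3,x_4}$ by substitution. Some authors use the opposite extreme shift. The maps $L^a$ identify the two tensor products, compatibly with associativity since the $L_i$ commute.

We shall see that $\one=\bigoplus_{d\in\cD}B_d$ is a unit object. If $\cD$ is infinite, this sum is formal and $\cC$ should be viewed as a $2$-category with object set $\cD$. Each formula below involves only finitely many $d$.

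We turn to the Witt module. Call a category $\cA$ \emph{split} if it is $\R$-linear, semisimple, rigid and monoidal, and each simple object has endomorphism ring $\R$. The unit need not be simple.

Let $x$ be a simple object with dual $\bar x$. Take coevaluations $c:\one\to x\otimes\bar x$ and $c':\one\to\bar x\otimes x$, and let $e':x\otimes\bar x\to\one$ be the evaluation which belongs to $c'$. Then $e'c$ is a nonzero real multiple of the projection to a simple summand of $\one$. We call the pair $(c,c')$ \emph{positive} if this multiple is positive. Positive pairs exist, and any two differ by scalars $r,r'$ with $rr'>0$.

If $x\cong\bar x$, choose a nonzero map $b:\one\to x\otimes x$. The \emph{Frobenius--Schur indicator} of $x$ is $1$ if $(b,b)$ is positive, and $-1$ otherwise. For a representation of a group, $e'c=\dim x$ if $b$ is symmetric and $e'c=-\dim x$ if $b$ is alternating, so this is the usual indicator.

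\begin{dfn}\label{witt}
Let $\cA$ be split, with a monoidal involution $\ast$. For each simple object $w$ with $w^\ast\cong\bar w$, taken up to isomorphism, choose a nonzero map $b_w:\one\to w\otimes w^\ast$. The \emph{Witt module} $\cW(\cA,\ast)$ is the free abelian group on the symbols $[b_w]$, with the convention $[rb_w]=\operatorname{sgn}(r)[b_w]$ for $r\in\R^\times$.

Let $x$ be simple, with a positive pair $(c,c')$, and put $Z=x\otimes w\otimes\bar x^\ast$. Consider the composite
\begin{equation}\label{nest}
\one\xrightarrow{\;c\;}x\otimes\bar x\xrightarrow{1\otimes b_w\otimes1}x\otimes w\otimes w^\ast\otimes\bar x\xrightarrow{1\otimes c'^\ast\otimes1}Z\otimes Z^\ast .
\end{equation}
If $\{f_i\}$ is a basis of $\Hom(w',Z)$, then the $w'$-isotypic component of \eqref{nest} is $\sum q_{ik}(f_i\otimes f_k^\ast)b_{w'}$ for a unique real matrix $q=q_{w'}$. We define
$$x\cdot[b_w]=\sum_{w'}\operatorname{sign}(q_{w'})\,[b_{w'}],$$
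where $\operatorname{sign}(q)$ is the signature of $q+q^{t}$. When $\ast=1$ we write $\cW(\cA)$.
\end{dfn}

These operators do not depend on any of the choices, and they are preserved by monoidal equivalences compatible with $\ast$. To explain the name, take $\cA$ to be the real representations of a reductive group, all absolutely irreducible. Then $\cW(\cA)$ is the sum of the Witt groups of invariant symmetric and alternating forms, and $x$ acts by tensoring with the trace form on $\End x$.

\section{Duality in the asymptotic category}

For each $d\in\cD$ fix a nonzero map $\epsilon_d:B_d\to R$ of degree $a$. By (S1) it is unique up to a scalar.

\begin{lem}\label{unit}
Let $x\in\bc$ and $d=d(x)$.
\begin{enumerate}
\item The map $\cupp_x$ is the composite of $\epsilon_d^\top$ with a nonzero element of $V^d_{x,\bar x}$.
\item There is a unique $\iota_x\in V^x_{d,x}$ with $(\epsilon_d\otimes1)\iota_x=1$. The maps $\epsilon_d\otimes1$ and $1\otimes\epsilon_d$ make $\one$ a unit object of $\cC$.
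\item The number $n_d=\langle\iota_x,\iota_x\rangle$ depends only on $d$, and its sign is $(-1)^{p(d)/2}$.
\item Put $\eta_d=n_d\epsilon_d^\top$. Then the map $L^a\iota_x-\eta_d\otimes1:B_x\to B_dB_x$ is radical.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\cupp_x$ is nonzero in $\cQ$ by \eqref{zig}. The summands of $B_xB_{\bar x}$ are of the form $B_z(k)$ with $k\le a$. By (S1), the component of $\cupp_x$ in such a summand vanishes unless $z\in\cD$ and $k=a$. There is exactly one summand of this kind, and it has $z=d$.

(2) By (1) and \eqref{zig} we have $h(\epsilon_d^\top\otimes1)=1$ for some map $h:B_dB_x\to B_x$ of degree $-a$. Take $\iota_x=h^\top$. It is unique because $B_d\odot B_x\cong B_x$. Thus $\epsilon_d\otimes1$ induces an isomorphism $B_d\odot B_x\to B_x$. Applying $\sigma$ gives the statement on the other side. The triangle axiom holds because both maps occurring in it are induced by $1\otimes\epsilon_d\otimes1$.

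(3) The space $V^x_{d,d,x}$ is one dimensional. The map $\epsilon_d\otimes1\otimes1$ sends both $(\iota_d\otimes1)\iota_x$ and $(1\otimes\iota_x)\iota_x$ to $\iota_x$, so these two elements are equal. Lemma \ref{V}(2) gives
$$\langle\iota_d,\iota_d\rangle\langle\iota_x,\iota_x\rangle=\langle\iota_x,\iota_x\rangle^2 .$$
By Lemma \ref{V}(3), $\langle\iota_x,\iota_x\rangle$ is nonzero and has the stated sign. So it equals $\langle\iota_d,\iota_d\rangle$.

(4) The summand $B_x(-a)$ occurs once in $B_dB_x$. Hence the radical maps have codimension one among the maps $g:B_x\to B_dB_x$ of degree $a$. The linear form $g\mapsto\iota_x^\top g\in\R$ vanishes on the radical maps. It takes the same nonzero value $n_d$ on $L^a\iota_x$ and on $\eta_d\otimes1$, and the claim follows.
\end{proof}

\begin{dfn}
Let $j_x\in V^{d(x)}_{x,\bar x}$ be the unique element with $j_x\eta_{d(x)}=\cupp_x$. We regard it as a map $\one\to B_x\odot B_{\bar x}$ in $\cC$.
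\end{dfn}

Replacing $\epsilon_d$ by $r\epsilon_d$ replaces $j_x$ by $rj_x$. This is exactly the effect of the canonical isomorphism between the two resulting unit objects. So $j_x$, as a map from the unit object, involves no choice. In particular the monoidal involution $\ast$ of $\cC$ takes $j_x$ to $j_{x^\ast}$.

\begin{lem}\label{rigid}
The map $j_x$ is a coevaluation, and the evaluation belonging to it is induced by $e_x=n_{d(\bar x)}\,j_{\bar x}^\top L^a$. Thus $\cC$ is split. Moreover, the pair $(j_x,(-1)^{p(x)}j_{\bar x})$ is positive.
\end{lem}

\begin{proof}
Put $d=d(x)$ and $d'=d(\bar x)$. We have $\epsilon_{d'}e_x=\eta_{d'}^\top j_{\bar x}^\top L^a=\cupp_{\bar x}^\top L^a$. Therefore the endomorphism $z_1=(1\odot e_x)(j_x\odot1)$ of $B_x$ is
$$
(1\otimes\cupp_{\bar x}^\top)\,L_2^a\,(j_x\otimes1)\,\iota_x=(1\otimes\cupp_{\bar x}^\top)(j_x\otimes1)\,L^a\iota_x .
$$
A radical endomorphism of $B_x$ of degree zero vanishes. So, by Lemma \ref{unit}(4), we may replace $L^a\iota_x$ by $\eta_d\otimes1$, and \eqref{zig} gives $z_1=1$.

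The other composite $z_2=(e_x\odot1)(1\odot j_x)$ is a scalar. It satisfies $(1\odot z_2)j_x=(z_1\odot1)j_x=j_x$, so $z_2=1$. This proves the first assertion.

Finally, $e_{\bar x}j_x=n_d\langle j_x,j_x\rangle$. By Lemmas \ref{unit}(3) and \ref{V}(3), this number has sign
$$(-1)^{p(d)/2}(-1)^{(2p(x)-p(d))/2}=(-1)^{p(x)}.\qedhere$$
\end{proof}

For $x_1,\dots,x_n\in\bc$, let
$$N_{x_1,\dots,x_n}:\one\longrightarrow B_{x_1}\odot\cdots\odot B_{x_n}\odot B_{\bar x_n}\odot\cdots\odot B_{\bar x_1}$$
be the map obtained by nesting $j_{x_1},\dots,j_{x_n}$, with $j_{x_1}$ outermost. The next result is the key step. It says that the rigid duality of $\cC$ is computed by $\sigma$ together with the Hodge--Riemann forms.

\begin{prop}\label{mult}
For each $z\in\bc$ choose bases $\{f_i\}$ and $\{f^i\}$ of $V^z_{x_1,\dots,x_n}$ which are dual for $\langle\ ,\ \rangle$. Then
$$N_{x_1,\dots,x_n}=\sum_z\sum_i\,(f_i\odot\sigma f^i)\,j_z .$$
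\end{prop}

\begin{proof}
By Lemma \ref{V}(2) and induction on $n$, it is enough to treat a pair $(x,y)$. We may assume that $d(y)=d(\bar x)$, since otherwise both sides vanish. Call this element $d'$, and put $d=d(x)$. In $\cQ$ we have
$$N=N_{x,y}=(1\otimes j_y\otimes1)(1\otimes\iota_{\bar x})\,j_x\in V^d_{x,y,\bar y,\bar x}.$$
By Lemma \ref{V}(2), this space is $\bigoplus_zV^z_{x,y}\otimes V^{\bar z}_{\bar y,\bar x}\otimes\R j_z$. For $f,g\in V^z_{x,y}$ put
$$\pi=f^\top L^a\otimes\sigma(g^\top)L^a:\ B_xB_yB_{\bar y}B_{\bar x}\longrightarrow B_zB_{\bar z}.$$
Then $\pi\,(f'\otimes\sigma g')j_z=\langle f,f'\rangle\langle g,g'\rangle j_z$, and $\pi$ kills the summands which belong to other elements $z$. The forms are nondegenerate, so it suffices to prove that $\pi N=\langle f,g\rangle j_z$. Since $j_z\eta_d=\cupp_z\neq0$, this amounts to
\begin{equation}\label{goal}
\pi N\eta_d=\langle f,g\rangle\cupp_z .
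\end{equation}

Consider the map
$$k=(1\otimes\sigma(g^\top))(j_y\otimes1):B_{d'}B_{\bar x}\longrightarrow B_yB_{\bar z},$$
which has degree $-2a$. The second operator $L^a$ in $\pi$ acts between $B_{\bar y}$ and $B_{\bar x}$, so it passes through the bimodule map $j_y$. Using $j_x\eta_d=\cupp_x$, we get
$$\pi N\eta_d=(f^\top L^a\otimes1)\,(1\otimes kL^a\iota_{\bar x})\,\cupp_x .$$
The map $k\circ(L^a\iota_{\bar x}-\eta_{d'}\otimes1)$ has degree $-a$, so it lies in $V^{\bar x}_{y,\bar z}$. It is radical by Lemma \ref{unit}(4), hence zero by Lemma \ref{V}(1). We may therefore replace $L^a\iota_{\bar x}$ by $\eta_{d'}\otimes1$. As $j_y\eta_{d'}=\cupp_y$, this yields
$$\pi N\eta_d=(f^\top L^a\otimes\sigma(g^\top))\cupp_{B_xB_y}=(f^\top L^ag\otimes1)\cupp_z ,$$
where the last equality is \eqref{rot}. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Rigidity is Lemma \ref{rigid}. Multiply the form on each $V^z_{x_1,\dots,x_n}$ by its sign $(-1)^{m/2}$. The new forms are positive definite. The substitution maps remain isometries, because $m$ is additive. Hence so are the associativity constraints.

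(2) This is the last assertion of Lemma \ref{rigid} with $x=w=\bar w$.

(3) The simple objects isomorphic to their twisted duals are the $B_w$ with $w\in\bc\cap I_\ast$. Take first $b_w=j_w$, and use the positive pair $(j_x,(-1)^{p(x)}j_{\bar x})$. Since $j_{\bar x}^\ast=j_{\bar x^\ast}$, the composite \eqref{nest} is $(-1)^{p(x)}N_{x,w,\bar x^\ast}$.

Let $w'\in\bc\cap I_\ast$ and $V=V^{w'}_{x,w,\bar x^\ast}$. If $V\ne0$, then $p(w)-p(w')$ is even, and the form on $V$ is definite of sign
$$s=(-1)^{p(x)+(p(w)-p(w'))/2}.$$
The map $\sharp$ is an isometric involution of $V$. Choose an orthogonal basis with $\langle f_i,f_i\rangle=s$ and $\sharp f_i=\delta_if_i$, where $\delta_i=\pm1$. Then $f^i=sf_i$ and $\sigma f^i=s\delta_if_i^\ast$. By Proposition \ref{mult}, the matrix $q_{w'}$ is diagonal with entries $(-1)^{p(x)}s\delta_i$. Its signature is
$$(-1)^{(p(w)-p(w'))/2}\tr(\sharp,V)=(-1)^{(p(w)-p(w'))/2}\beta_{x,w,w'},$$
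by (S4) and Lemma \ref{V}(1). It follows that $\tau_w\mapsto(-1)^{\lfloor p(w)/2\rfloor}[j_w]$ is the required isomorphism.
\end{proof}

The proof shows that the $\tau_w$ with $p(w)$ even span a submodule, and so do those with $p(w)$ odd. For $\ast=1$ these are the Witt groups of symmetric and of alternating forms.

We record a consequence of unitarity. For finite $W$ it gives back the positivity property of special representations found by Lusztig \cite{LuSp}.

\begin{cor}
For every Coxeter group as above and every two-sided cell $\bc$, there is a function $\mathbf d:\bc\to[1,\infty)$ such that the rule
$$t_x\,\xi_{d}=\begin{cases}\mathbf d(x)\,\xi_{d(x)}&\text{if $d=d(\bar x)$,}\\0&\text{otherwise}\end{cases}$$
defines an irreducible representation of $J_\bc$ on the real vector space with basis $\{\xi_d\mid d\in\cD\}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main1}(1) with $\ast=1$, and scale $\epsilon_d$ so that $|n_d|=1$. The left unit constraints are then isometries, and so are the right ones, by the triangle axiom. Thus the complexification of $\cC$ is a rigid $C^\ast$-$2$-category with simple units. Its intrinsic dimension \cite{LR} is at least $1$ on nonzero objects, is additive, and is multiplicative on composable objects. Take $\mathbf d(x)$ to be the dimension of $B_x$. The representation is irreducible because every matrix unit is proportional to the action of some $t_x$.
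\end{proof}

\section{The real form of $\cC$ when $W$ is a finite or affine Weyl group}

In this section $\ast=1$ and $\cD$ is finite. We index the simple summands $\one_\lambda$ of $\one$ by the left cells $\lambda\subset\bc$, and put $\cC_{\lambda\mu}=\one_\lambda\odot\cC\odot\one_\mu$. None of these categories is zero. The following lemma is a standard piece of Morita theory (cf. \cite{Mu}).

\begin{lem}\label{morita}
Fix a left cell $\lambda_1$, and for each $\lambda$ a simple object $P_\lambda\in\cC_{\lambda_1\lambda}$. Then $\sA_\lambda=P_\lambda\odot\bar P_\lambda$ is a separable algebra in $\cC_{\lambda_1\lambda_1}$. The functors
$$Z\mapsto P_\lambda\odot Z\odot\bar P_\mu\qquad(Z\in\cC_{\lambda\mu})$$
form a monoidal equivalence from $\cC$ to the category of bimodules over $\sA=\prod_\lambda\sA_\lambda$ in $\cC_{\lambda_1\lambda_1}$.
\end{lem}

\begin{proof}
The product of $\sA_\lambda$ is given by the evaluation $\bar P_\lambda\odot P_\lambda\to\one_\lambda$. This is a nonzero map to a simple object, so it has a section. The section shows that $\sA_\lambda$ is separable and that the evaluation induces an isomorphism $\bar P_\lambda\odot_{\sA_\lambda}P_\lambda\cong\one_\lambda$. Hence $N\mapsto\bar P_\lambda\odot_{\sA_\lambda}N\odot_{\sA_\mu}P_\mu$ is an inverse functor, and both functors are monoidal.
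\end{proof}

For finite and affine Weyl groups, equivariant cohomology identifies Soergel bimodules, monoidally, with semisimple complexes on the flag variety (see \cite[\S3]{BY}). So $\cC$ is the category defined by truncated convolution of perverse sheaves with real coefficients, and we may use the known descriptions of $\cC\otimes\C$.

Let $W$ be an irreducible Weyl group, and suppose that $\bc$ is not exceptional. By \cite{BFO} there is a monoidal equivalence
$$\Phi:\cC\otimes\C\longrightarrow\Vect^\C_\Gamma(X\times X)$$
which induces $\phi$ and takes $\one_\lambda$ to the trivial line bundle on the diagonal of $X_\lambda=\Gamma/\Gamma_\lambda$. According to the description of the subgroups $\Gamma_\lambda$ in \cite{LuLead}, one of the following holds.
\begin{itemize}
\item[(a)] $\Gamma$ is an elementary abelian $2$-group, and both $\Gamma$ and $\{1\}$ occur among the $\Gamma_\lambda$.
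\item[(b)] $\Gamma=\Sym_n$ with $n\in\{3,4,5\}$, and both $\Sym_n$ and $\Sym_{n-1}$ occur. Each $\Gamma_\lambda$ is conjugate to a Young subgroup or is a Sylow subgroup of order $8$.
\end{itemize}

\begin{prop}\label{real}
The functor $\Phi$ is isomorphic to the complexification of a monoidal equivalence $\cC\to\Vect^\R_\Gamma(X\times X)$.
\end{prop}

\begin{proof}
We shall use repeatedly that $\cC$ is split, so that complex conjugation on $\cC\otimes\C$ fixes the isomorphism class of every simple object. Choose $\lambda_1$ with $\Gamma_{\lambda_1}=\Gamma$. Then $\Phi$ identifies $\cC_{\lambda_1\lambda_1}\otimes\C$ with $\Rep_\C\Gamma$. For each $\lambda$, let $P_\lambda\in\cC_{\lambda_1\lambda}$ be the simple object which $\Phi$ takes to the trivial line bundle on $X_{\lambda_1}\times X_\lambda=X_\lambda$.

\smallskip
{\it Step 1. The identification descends to $\cC_{\lambda_1\lambda_1}\simeq\Rep_\R\Gamma$.}

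In case (a), choose $\lambda_0$ with $\Gamma_{\lambda_0}=\{1\}$. Then $P=P_{\lambda_0}$ is the only simple object of $\cC_{\lambda_1\lambda_0}$. Hence $V\mapsto\Hom(P,V\odot P)$ is a monoidal functor from $\cC_{\lambda_1\lambda_1}$ to real vector spaces, and its complexification is the forgetful functor of $\Rep_\C\Gamma$. It identifies $\cC_{\lambda_1\lambda_1}$ with the modules over a real form of the Hopf algebra $\C\Gamma$. The corresponding conjugation permutes the group-like elements by an automorphism of $\Gamma$. This automorphism fixes every character, since the characters are real valued and $\cC$ is split. So it is trivial, and the real form is $\R\Gamma$.

Under this equivalence $\cC_{\lambda_1\lambda_0}$ is the category of real vector spaces, with the action given by the forgetful functor. Therefore $\sA_{\lambda_0}$, the internal endomorphism algebra of $P$, is the algebra of real functions on $\Gamma$.

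In case (b), compose the conjugation coming from $\cC$ with the standard conjugation of $\Rep_\C\Gamma$. The result is a linear monoidal autoequivalence which fixes all simple objects, so it is given by an invariant Drinfeld twist. By \cite{GK}, every such autoequivalence of $\Rep_\C\Sym_n$ is monoidally isomorphic to the identity. Hence the two conjugations are monoidally isomorphic. The group of monoidal automorphisms of the identity functor is the centre of $\Sym_n$, which is trivial. So the isomorphism automatically respects the descent data, and the two real forms agree.

\smallskip
{\it Step 2. The algebra $\sA$ is the algebra of real functions on $X$.}

By Step 1, $\sA$ is a real $\Gamma$-algebra, and $\Phi$ identifies $\sA\otimes\C$ with $\C^X$. Thus conjugation acts on $X$ by a $\Gamma$-equivariant involution $\gamma$ which preserves each $X_\lambda$. We must show that $\gamma=1$.

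By Lemma \ref{morita}, $\cC$ is the category of equivariant $\sA$-bimodules. After complexification this equivalence is $\Phi$, where a bundle on $X\times X$ is viewed as a $\C^X$-bimodule. Conjugation takes a simple bundle supported on an orbit $O$ to one supported on $(\gamma\times\gamma)(O)$. Since $\cC$ is split,
\begin{equation}\label{orb}
\text{$\gamma\times\gamma$ preserves every $\Gamma$-orbit in $X\times X$.}
\end{equation}

In case (a), $\gamma$ fixes a point $x_0\in X_{\lambda_0}$, by Step 1, and this point has trivial stabiliser. By \eqref{orb}, $(x_0,x)$ and $(x_0,\gamma x)$ lie in the same orbit for every $x$. So $\gamma=1$.

In case (b), $\gamma$ acts on $X_\lambda$ as right multiplication by an element $g$ of the normaliser of $\Gamma_\lambda$. It is therefore trivial if $\Gamma_\lambda$ is its own normaliser. This applies to the subgroups of order $8$ and to $\Sym_{n-1}$. In particular $\gamma$ fixes pointwise a $\Gamma$-orbit isomorphic to $\{1,\dots,n\}$.

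Suppose now that $\Gamma_\lambda$ is a Young subgroup. By \eqref{orb}, the pairs $(\Gamma_\lambda,i)$ and $(g\Gamma_\lambda,i)$ lie in the same orbit for $1\le i\le n$. This means that $g$ preserves each orbit of $\Gamma_\lambda$ on $\{1,\dots,n\}$. Hence $g\in\Gamma_\lambda$, and again $\gamma=1$.

\smallskip
Equivariant $\R^X$-bimodules are the same as real equivariant bundles on $X\times X$, so Lemma \ref{morita} completes the proof.
\end{proof}

We now take $W$, $\hat G$, $e$ and $F$ as in Theorem \ref{main3}. Let $d$ be the distinguished involution in the canonical left cell $\lambda\subset\bc$. We recall the construction of \cite{B1}, using the classical topology on the complex affine flag variety and a coefficient field $k=\R$ or $\C$.

Gaitsgory's nearby cycles functor $\mathcal Z$ (\cite{Ga}; see \cite{AR} for general coefficients) is a central functor from $\Rep_k\hat G$ to Iwahori equivariant perverse sheaves. Pass to the Serre quotient by the sheaves belonging to cells below $\bc$. Let $\mathcal P_k$ be the category of subquotients of the objects $\mathcal Z_d(V)=\mathcal Z(V)*\mathrm{IC}_d$, with truncated convolution. Then $\mathcal Z_d:\Rep_k\hat G\to\mathcal P_k$ is a central monoidal functor, and the logarithm of monodromy is a tensor derivation $N$ of it. These constructions commute with extension of scalars from $\R$ to $\C$.

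We use the following theorem of Bezrukavnikov and Ostrik (\cite{B1}, \cite{BO}; see also \cite{B2}). It is stated there with $\ell$-adic coefficients and passes to our setting by the usual comparison theorems.

\smallskip
\noindent\textbf{(B)} There is a monoidal equivalence $\mathcal P_\C\simeq\Rep H$, where $H\subset Z_{\hat G}(e)_\C$ is a subgroup containing a maximal reductive subgroup. It takes $\mathcal Z_d$, with its central structure, to the restriction functor, and it takes $N$ to the action of $e$. The semisimple objects of $\mathcal P_\C$ form the category $\cC_{\lambda\lambda}\otimes\C$.

\begin{proof}[Proof of Theorem \ref{main3}]
By (B) the category $\mathcal P_\C$ is symmetric. Every object is a subquotient of some $\mathcal Z_d(V)$, so the symmetry is determined by the central structure of $\mathcal Z_d$. That structure is defined over $\R$. Hence $\mathcal P_\R$ is a Tannakian category over $\R$, possibly without a real fibre functor, and $\mathcal Z_d$ is a symmetric tensor functor.

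Let $\mathcal G$ be the gerbe of fibre functors of $\mathcal P_\R$, and let $\mathcal O$ be the orbit of $e$. A fibre functor $\omega$ gives a $\hat G$-torsor $\omega\circ\mathcal Z_d$ and a section $\omega(N)$ of its adjoint bundle. By (B) this section takes values in $\mathcal O$. We obtain a morphism of real stacks
$$\mathcal G\longrightarrow[\mathcal O/\hat G]=BZ_{\hat G}(e),$$
where the last identification uses the real point $e$. Pulling back, we get a tensor functor $\Rep_\R F\to\Rep_\R Z_{\hat G}(e)\to\mathcal P_\R$.

Its complexification is pull-back along $H\to F_\C$. By (B) this homomorphism is surjective with unipotent kernel, so the complexified functor is an equivalence onto the semisimple objects. The same then holds over $\R$. Thus
$$\cC_{\lambda\lambda}\simeq\Rep_\R F .$$

Now apply Lemma \ref{morita} with $\lambda_1=\lambda$. It gives a separable algebra $\sA$ in $\Rep_\R F$, which is in particular a semisimple real algebra, and it gives the stated description of $\cC$. The description of $\cM_\bc$ is Theorem \ref{main1}(3).

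Assertion (1) is Theorem \ref{main1}(2). For (2), the standard coevaluations of $V_x$ and of its dual form a positive pair, because $\dim V_x>0$. With this pair, the composite \eqref{nest} is the tensor product of $b_w$ and the tensor dual to the trace form on $\End V_x$. A nondegenerate form and its dual have the same signature, so (2) follows from Theorem \ref{main1}(3).
\end{proof}

\section{Proof of Lusztig's Conjecture \ref{LC} for the non-exceptional cells}

In this section $W$ is an irreducible Weyl group and $\ast=1$. We first compare the Witt module with Lusztig's group $\bar K$. We then prove the conjecture, and show that the exceptional cells have to be excluded.

\begin{lem}\label{Kbar}
Suppose that $\cA=\Vect^\R_\Gamma(X\times X)$ is split. Then there is an isomorphism $\cW(\cA)\cong\bar K$ which commutes with the action of every simple bundle and takes each $[b_U]$ to a class $(U\otimes\C,\kappa)$.
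\end{lem}

\begin{proof}
Give every real bundle an invariant inner product. Then $V^\sigma$ is dual to $V$. The coevaluation $c_V:\one\to V\star V^\sigma$ is given over $(x,x)$ by $\sum_y\sum_ie_i\otimes e_i$, where $\{e_i\}$ is an orthonormal basis of $V_{x,y}$, and the evaluation is given by the inner product. The following facts are immediate.
\begin{itemize}
\item The pair $(c_V,c_{V^\sigma})$ is positive for simple $V$.
\item Nesting $c_V$ and $c_U$ gives $c_{V\star U}$.
\item If $Z$ is the orthogonal sum of the images of isometric embeddings $f_i:U_i\to Z$, then $c_Z=\sum_i(f_i\star f_i^\sigma)c_{U_i}$.
\end{itemize}

For each simple $U$ with $U\cong U^\sigma$ choose an isometry $\kappa_U:U\to U^\sigma$. Then $\kappa_U^\sigma\kappa_U$ is a sign $\nu_U$. Put $b_U=(1\star\kappa_U^{-1})c_U$. Fix a square root of $-1$, and let $\sqrt1=1$. The classes $(U\otimes\C,\kappa_U/\sqrt{\nu_U})$ form a basis of $\bar K$, and we match them with the $[b_U]$.

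Let $V$ be simple, and put $Z=V\star U\star V^\sigma$ and $\kappa_Z=1\star\kappa_U\star1$. By the facts above, the composite \eqref{nest} is $(1\star\kappa_Z^{-1})c_Z$. For an orthonormal basis $\{f_i\}$ of $\Hom(U',Z)$, its $U'$-component is
$$\sum_i(f_i\star Kf_i)\,b_{U'},\qquad\text{where }Kf=\kappa_Z^{-1}f^\sigma\kappa_{U'} .$$
The operator $K$ is orthogonal, and $K^2=\nu_U\nu_{U'}$. The corresponding structure constant of $\bar K$ is the trace of $K\sqrt{\nu_U}/\sqrt{\nu_{U'}}$.

If $\nu_U=\nu_{U'}$, then $K$ is a symmetric involution, and its signature equals its trace. If $\nu_U\ne\nu_{U'}$, then $K$ is skew symmetric, and both structure constants are zero. So the two actions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) By Theorem \ref{main1}(3), Proposition \ref{real} and Lemma \ref{Kbar} we have
$$\cM_\bc\cong\cW(\cC)\cong\cW\bigl(\Vect^\R_\Gamma(X\times X)\bigr)\cong\bar K .$$
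These isomorphisms are compatible with $\phi$. They take $\tau_w$ to a class $\pm(U,\kappa)=(U,\pm\kappa)$ with $U=\phi(t_w)$. This is Conjecture \ref{LC}.

\smallskip
(2) Let $\bc$ be exceptional, so that $\Gamma=\Z/2$. By \cite{Os}, $\cC\otimes\C$ is a matrix category over the category of $\Z/2$-graded vector spaces with the nontrivial associator. In particular $J_\bc$ is a matrix ring over $\Z[\Z/2]$.

Fix $d\in\cD$. The category $B_d\odot\cC\odot B_d$ has two simple objects, $B_d$ and $B_g$. We suppress its associativity and unit constraints, and choose an isomorphism $b:B_d\to B_g\odot B_g$. The associator being nontrivial means that $b\odot1=-1\odot b$. Thus inserting $b$ after $k$ factors $B_g$ gives $(-1)^k$ times the result of inserting it at the front.

The evaluation $e$ belonging to $b$ satisfies $eb=-1$. So the pair $(b,-b)$ is positive, and $p(g)$ is odd by Theorem \ref{main1}(2). We know from Lemma \ref{unit}(3) that $p(d)$ is even. We now compute the action of $t_g$ from Definition \ref{witt}.

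For $w=d$, the composite \eqref{nest} is $-(1\odot b\odot1)b=b\odot b$. Taking $f=b$ as a basis of $\Hom(B_d,B_g\odot B_g)$, we get $q=1$. Hence $t_g\tau_d=\tau_d$.

For $w=g$, the composite \eqref{nest} is
$$-(1\odot1\odot b\odot1\odot1)(1\odot b\odot1)\,b=b\odot b\odot b .$$
Taking $f=b\odot1$ as a basis of $\Hom(B_g,B_g\odot B_g\odot B_g)$, we have $(f\odot f)b=-b\odot b\odot b$, so $q=-1$. Hence $t_g\tau_g=-\tau_g$.

The elements $\tau_d$ and $\tau_g$ form a basis of $t_d\cM_\bc$. Therefore each of the two simple $\C\otimes J_\bc$-modules occurs once in $\C\otimes\cM_\bc$, and they are the two submodules defined by the parity of $p(w)$. On the other hand $\C\otimes\bar K$ is isotypic, by \cite[2.4(e)]{LuAs}, because $\Gamma$ is an elementary abelian $2$-group. So Conjecture \ref{LC} fails for $\bc$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} {\sc P.~Achar and S.~Riche}, {\em Central sheaves on affine flag varieties}, monograph.

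\bibitem{B1} {\sc R.~Bezrukavnikov}, {\em On tensor categories attached to cells in affine Weyl groups}, Adv. Stud. Pure Math. {\bf 40} (2004), 69--90.

\bibitem{B2} {\sc R.~Bezrukavnikov}, {\em Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group}, Israel J. Math. {\bf 170} (2009), 185--206.

\bibitem{BFO} {\sc R.~Bezrukavnikov, M.~Finkelberg and V.~Ostrik}, {\em On tensor categories attached to cells in affine Weyl groups, III}, Israel J. Math. {\bf 170} (2009), 207--234.

\bibitem{BO} {\sc R.~Bezrukavnikov and V.~Ostrik}, {\em On tensor categories attached to cells in affine Weyl groups, II}, Adv. Stud. Pure Math. {\bf 40} (2004), 101--119.

\bibitem{BY} {\sc R.~Bezrukavnikov and Z.~Yun}, {\em On Koszul duality for Kac--Moody groups}, Represent. Theory {\bf 17} (2013), 1--98.

\bibitem{Cas} {\sc W.~Casselman}, {\em Verifying Kottwitz' conjecture by computer}, Represent. Theory {\bf 4} (2000), 32--45.

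\bibitem{CH} {\sc X.~Chen and H.~Hu}, {\em The boundedness of Lusztig's $a$-function}, preprint (2025).

\bibitem{ERT} {\sc B.~Elias, L.~Rogel and D.~Tubbenhauer}, {\em Idempotents, traces, and dimensions in Hecke categories}, preprint (2025).

\bibitem{EW1} {\sc B.~Elias and G.~Williamson}, {\em The Hodge theory of Soergel bimodules}, Ann. of Math. {\bf 180} (2014), 1089--1136.

\bibitem{EW2} {\sc B.~Elias and G.~Williamson}, {\em Soergel calculus}, Represent. Theory {\bf 20} (2016), 295--374.

\bibitem{EW3} {\sc B.~Elias and G.~Williamson}, {\em Relative hard Lefschetz for Soergel bimodules}, J. Eur. Math. Soc. {\bf 23} (2021), 2549--2581.

\bibitem{Ga} {\sc D.~Gaitsgory}, {\em Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. {\bf 144} (2001), 253--280.

\bibitem{GK} {\sc P.~Guillot and C.~Kassel}, {\em Cohomology of invariant Drinfeld twists on group algebras}, Int. Math. Res. Not. (2010), 1894--1939.

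\bibitem{HZ} {\sc J.~Hu and J.~Zhang}, {\em On involutions in symmetric groups and a conjecture of Lusztig}, Adv. Math. {\bf 287} (2016), 1--30; arXiv:1507.00872.

\bibitem{Ko} {\sc R.~Kottwitz}, {\em Involutions in Weyl groups}, Represent. Theory {\bf 4} (2000), 1--15.

\bibitem{LR} {\sc R.~Longo and J.~E.~Roberts}, {\em A theory of dimension}, $K$-Theory {\bf 11} (1997), 103--159.

\bibitem{LuLead} {\sc G.~Lusztig}, {\em Leading coefficients of character values of Hecke algebras}, Proc. Sympos. Pure Math. {\bf 47} (1987), 235--262.

\bibitem{LuTens} {\sc G.~Lusztig}, {\em Cells in affine Weyl groups and tensor categories}, Adv. Math. {\bf 129} (1997), 85--98.

\bibitem{LuBook} {\sc G.~Lusztig}, {\em Hecke algebras with unequal parameters}, CRM Monograph Series {\bf 18}, Amer. Math. Soc., 2003; revised version, arXiv:math/0208154.

\bibitem{LuBar} {\sc G.~Lusztig}, {\em A bar operator for involutions in a Coxeter group}, Bull. Inst. Math. Acad. Sinica (N.S.) {\bf 7} (2012), 355--404.

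\bibitem{LuAs} {\sc G.~Lusztig}, {\em Asymptotic Hecke algebras and involutions}, Contemp. Math. {\bf 610} (2014); arXiv:1204.0276 (our numbering follows the arXiv version).

\bibitem{LuId} {\sc G.~Lusztig}, {\em An involution based left ideal in the Hecke algebra}, Represent. Theory {\bf 20} (2016); arXiv:1507.02263.

\bibitem{LuEx} {\sc G.~Lusztig}, {\em Exceptional representations of Weyl groups}, J. Algebra {\bf 475} (2017), 14--20.

\bibitem{LuSp} {\sc G.~Lusztig}, {\em Special representations of Weyl groups: a positivity property}, Adv. Math. {\bf 327} (2018), 161--172.

\bibitem{LV1} {\sc G.~Lusztig and D.~Vogan}, {\em Hecke algebras and involutions in Weyl groups}, Bull. Inst. Math. Acad. Sinica (N.S.) {\bf 7} (2012), 323--354.

\bibitem{LV2} {\sc G.~Lusztig and D.~Vogan}, {\em Hecke algebras and involutions in Coxeter groups}, in: Representations of reductive groups, Progr. Math. {\bf 312} (2015), 365--398.

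\bibitem{Mu} {\sc M.~M\"uger}, {\em From subfactors to categories and topology I}, J. Pure Appl. Algebra {\bf 180} (2003), 81--157.

\bibitem{Os} {\sc V.~Ostrik}, {\em Tensor categories attached to exceptional cells in Weyl groups}, Int. Math. Res. Not. (2014), 4521--4533.

\bibitem{RT} {\sc L.~Rogel and U.~Thiel}, {\em The center of the asymptotic Hecke category and unipotent character degrees}, preprint (2023).

\end{thebibliography}
\end{document}
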